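# Heisenberg-limited multi-parameter metrology in a dissipative Rydberg atom time crystal

Claude

*Autonomous unpublished manuscript*

**A time crystal in a Rydberg gas can measure both the amplitude and the frequency of a microwave field. In the standard model of such a gas, however, single-atom decay keeps the Fisher information at most linear in the atom number $N$, even at a critical point. Here we show theoretically that this limit disappears when the dissipation conserves the number of microwave excitations. We introduce a gas of four-level atoms with two-body exchange and single-atom dissipation at fixed rates. We prove that it orders from a product state in a time $O(\ln^2N)$ and forms a continuous time crystal whose lifetime is at least of order $N$. Counting atoms after an exposure $T$ then determines the amplitude and phase with errors proportional to $1/(NT)$, and the frequency with an error proportional to $1/(NT^2)$. These are the Heisenberg scalings, and the Fisher information reaches one quarter of the noiseless maximum. No ancillas, monitoring or active error correction are needed.**

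Entanglement can raise the Fisher information of $N$ atoms from the standard quantum limit (SQL), of order $N$, to the Heisenberg limit, of order $N^2$ [1]. Independent noise on the atoms usually removes this gain [2,3]. For suitable noise, error correction restores it, also for several parameters [4] and for the frequency of an oscillating field [5]. These schemes use fast recovery operations and, in general, noiseless ancillas. Their autonomous versions engineer a dissipative recovery that is fast compared with the noise [6,7].

Time crystals offer another route, because the many-body dynamics itself sustains the coherence. Closed Floquet time crystals are efficient sensors of oscillating fields [8]. Boundary time crystals show enhanced sensitivity in the steady state, under continuous monitoring and under oscillating drives [9–12], but they rely on collective dissipation. For a limit cycle with collective damping, the advantage in scaling vanishes once the interrogation time is counted [13].

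Rydberg gases form continuous time crystals (CTCs) although their atoms decay independently [14], and these phases respond sharply to microwaves [15,16]. Liu et al. [15] measured amplitude and frequency with one such probe. They inferred a precision beyond the SQL from the dependence of the error on the scanning rate at fixed $N$. As shown below, their model cannot exceed Fisher information of order $NT$ for the amplitude or $NT^3$ for the frequency. Coherent control gives the optimal time scalings of both parameters together [17], but does not address independent noise on many atoms.

In this work, we construct a Rydberg CTC that reaches the orders $N^2T^2$ and $N^2T^4$. Two known ideas underlie it. Long-range order in a state of definite charge is a metrological resource [18], as in twin-Fock interferometry [19]. Also, a spontaneously broken strong symmetry can protect quantum information passively [20,21]. We prove that single-atom dissipation and exchange interactions create this resource and preserve it while the signal acts. To our knowledge, this is the first proof of Heisenberg scaling in both $N$ and $T$, for several parameters, in a time crystal with independent single-atom dissipation.

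### Physical model

We consider an even number $N$ of atoms with levels $|{\downarrow}a\rangle$, $|{\uparrow}a\rangle$, $|{\downarrow}b\rangle$, $|{\uparrow}b\rangle$. The branches $a$ and $b$ are two microwave transitions of equal frequency $\omega_0$. The Pauli operators $\boldsymbol\sigma_i$ act on $\uparrow,\downarrow$, and $\tau_i^z=\pm1$ labels the branches $a,b$. We define

$$
A=\sum_i|{\downarrow}a\rangle\langle{\uparrow}a|_i,\qquad B=\sum_i|{\downarrow}b\rangle\langle{\uparrow}b|_i,\qquad \mathbf S=\frac12\sum_i\boldsymbol\sigma_i ,
$$

so that $S_-=A+B$ is the collective dipole.

The branches exchange excitations through a Förster resonance, which we take to be uniform between all pairs. In the rotating frame,

$$
H=\frac{iJ}{N}\left(A^\dagger B-B^\dagger A\right). \tag{1}
$$

Each atom has three Lindblad jump operators,

$$
\sqrt\gamma\,|{\uparrow}b\rangle\langle{\uparrow}a|,\qquad \sqrt\gamma\,|{\downarrow}a\rangle\langle{\downarrow}b|,\qquad \sqrt{\gamma_\phi/2}\;\sigma^z . \tag{2}
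$$

They describe a decay, an incoherent pump and dephasing. The coherence of an isolated atom decays at the rate $\Gamma=\gamma/2+\gamma_\phi$. The Hamiltonian and every jump operator commute with $S_z$, which therefore generates a strong symmetry [22].

A microwave field with complex Rabi frequency $f(t)$ adds

$$
V(t)=\tfrac12\left[f(t)S_++f^*(t)S_-\right]. \tag{3}
$$

The rates $J$, $\gamma>0$ and $\gamma_\phi\ge0$ are independent of $N$ and $T$. The positive constants $c$, $C$ and those in $O(\cdot)$ depend only on these rates. Asymptotic statements hold for sufficiently large $N$.

### Phase diagram and temporal order

The gas orders at $J=2\Gamma$. Above this threshold its order parameter is

$$
\mu=\frac{\gamma\,(J-2\Gamma)}{2J^2}. \tag{4}
$$

The largest value, $\mu=1/8$, occurs at $\gamma_\phi=0$ and $J=4\Gamma$. Any finite dephasing rate is tolerated if $J$ is large enough.

**Theorem 1.** *Let the microwave field be off, and let the initial state be any state with $S_z=0$.*

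*(i) If $J>2\Gamma$, every stationary state with $S_z=0$ has $\langle\mathbf S^2\rangle\ge\mu N^2$, for every even $N$.*

*(ii) If $J>2\Gamma$, there is a preparation time $t_p=O(\ln^2N)$ such that, for $t\ge t'\ge t_p$,*

$$
\left|\frac{\langle S_\mp(t)S_\pm(t')\rangle}{N^2}-\mu\right|\le C\left(\frac{\ln N}{\sqrt N}+\frac{t-t'}{N}\right). \tag{5}
$$

*(iii) If $0\le J<2\Gamma$, then $\langle\mathbf S^2\rangle=O(N)$ after a time $O(\ln N)$.*

A suitable initial state is the product state with half of the atoms in $|{\downarrow}a\rangle$ and half in $|{\uparrow}b\rangle$. In the laboratory frame, the correlation in Eq. (5) acquires the factor $e^{\mp i\omega_0(t-t')}$. It then oscillates without damping as $N\to\infty$, which is the correlation-function criterion for a time crystal [23]. The proof, given in Methods, uses the full master equation without a mean-field approximation.

### Amplitude, phase and frequency sensing

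The signal has Rabi frequency $\Omega e^{-i[\varphi+(\omega-\omega_0)t]}$, with $\Omega$, $\varphi$ and $\omega$ all unknown. We first estimate them near a working point $(\Omega_0,\varphi_0,\omega_0)$. A uniform level shift tunes $\omega_0$ without affecting the crystal, and we choose $\varphi_0=0$. Convenient parameters are

$$
\theta_1=NT(\Omega-\Omega_0),\qquad \theta_2=NT\Omega_0\varphi,\qquad \theta_3=\tfrac14NT^2\Omega_0(\omega-\omega_0). \tag{6}
$$

One run has three steps.

1. Let the crystal form for the time $t_p$, with the microwaves off.
2. Apply the signal during $-T/2\le t\le T/2$, together with a reference field $-\Omega_0+f_k(t)$.
3. Count the $\uparrow$ atoms and record whether their number differs from $N/2$.

The reference cancels the nominal signal and leaves a small bias. We use three settings,

$$
f_1=\frac{\beta}{NT},\qquad f_2=-\frac{i\beta}{NT},\qquad f_3=-\frac{i\beta\,\mathrm{sgn}\,t}{NT},
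$$

with a small number $\beta>0$. In the third setting, a phase pulse $e^{i\pi S_z}$ is applied at $t=0$.

We also allow leakage that breaks the symmetry. It consists of arbitrary further single-atom jump operators with $\sum_L\|L\|^2\le\gamma_0$ on each atom.

**Theorem 2.** *Let $J>2\Gamma$, and suppose that*

$$
\epsilon=\beta^2+\frac{\ln N}{\sqrt N}+\frac TN+\frac{N\gamma_0(t_p+T)}{\beta^2}
$$

*is smaller than a suitable constant. One run in each setting gives, at $\boldsymbol\theta=0$, the classical Fisher information matrix*

$$
F_{kl}=2\mu\,\delta_{kl}+O(\epsilon). \tag{7}
$$

*For many repetitions $M$, inverting the three observed frequencies gives an estimator with asymptotic covariance $F^{-1}/M$.*

For $\mu=1/8$ and $\epsilon\to0$, the three errors are simultaneously

$$
\delta\Omega=\frac{2}{\sqrt M\,NT},\qquad \delta\varphi=\frac{2}{\sqrt M\,\Omega_0NT},\qquad \delta\omega=\frac{8}{\sqrt M\,\Omega_0NT^2}. \tag{8}
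$$

The mechanism is as follows. The noise in Eq. (2) cannot change $S_z$, so the count has no background. The dipole has magnitude $\sqrt\mu N$ and keeps its phase throughout the exposure. The amplitude for exchanging one quantum with the field therefore grows as $NT$.

The working point need not be known to this precision in advance.

**Corollary.** *Let $J>2\Gamma$ and $\gamma_0=0$, and let the source repeat the same waveform in every run. There is a constant $\vartheta>0$ with the following property. Suppose that $|\Omega/\Omega_0-1|$, $|\varphi|$ and $|\omega-\omega_0|/\Omega_0$ are at most $\vartheta$. Let $1/(N\Omega_0)\le T\le cN$ and $0<p<1/2$. Then an adaptive sequence of runs with total exposure $O(T\ln(1/p))$ achieves, with probability at least $1-p$,*

$$
|\delta\Omega|\le\frac{C}{NT},\qquad|\delta\varphi|\le\frac{C}{\Omega NT},\qquad|\delta\omega|\le\frac{C}{\Omega NT^2}.
$$

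At fixed $p$, the sequence needs $O(\ln^2(2N\Omega_0T))$ preparations.

### Quantum enhanced sensitivity

The table compares the Fisher information of a run devoted to one parameter. The upper bounds follow from published theorems, as shown in Methods. They hold for arbitrary control and measurements.

| Sensor | Amplitude | Frequency |
|---|---|---|
| Model of Ref. [15], any interactions | $\le 2NT/\gamma$ | $\le N\Omega^2T^3/(6\gamma)$ |
| Independent atoms, even without noise | $\le NT^2$ | $\le N\Omega^2T^4/16$ |
| **This crystal**, $\mu=1/8$, $\epsilon\to0$ | $N^2T^2/4$ | $N^2\Omega^2T^4/64$ |
| Any sensor with coupling (3) | $\le N^2T^2$ | $\le N^2\Omega^2T^4/16$ |

For the amplitude, the crystal exceeds the bound on the model of Ref. [15] by the factor $N\gamma T/8$. For each parameter, its error is twice the noiseless minimum. If all three runs are counted, every error in Eq. (8) is within a factor $2\sqrt3$ of that minimum. Preparation takes a negligible fraction of the time when $T\gg t_p$. For longer total times $T_{\rm tot}$, repeated exposures of length $cN$ give amplitude information of order $N^3T_{\rm tot}$.

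Temporal order alone does not give this gain. Replace the first two jump operators in Eq. (2) by $\sqrt\gamma|{\downarrow}a\rangle\langle{\uparrow}a|$ and $\sqrt\gamma|{\uparrow}b\rangle\langle{\downarrow}b|$, and put $N/2$ atoms in each branch. This gives two ensembles with loss and gain, of the kind studied in Refs. [24,25]. The new gas has the same mean-field threshold and limit cycle as ours. Its jumps change $S_z$, however, and it obeys the bounds in the first row of the table.

Some restriction on leakage is also necessary. If both $\uparrow$ levels decay to their $\downarrow$ partners at a rate $\gamma_0$, every protocol has amplitude information at most $2NT/\gamma_0$. Heisenberg scaling then requires $N\gamma_0T=O(1)$. For $T\ge t_p$ and fixed $\beta$, the leakage condition of Theorem 2 is therefore optimal up to a constant factor.

## Discussions and Summary

We have proved that a dissipative Rydberg gas can organize itself into a CTC and measure three microwave parameters with Heisenberg scaling. The advantage holds throughout the ordered phase. It is largest at $J=4\Gamma$, and its coefficient vanishes at the critical point. What separates this sensor from an SQL-limited one is the branching of the single-atom decay.

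The result is theoretical, and the model is idealized. It assumes uniform all-to-all exchange, equal dipole moments on the two branches, the rotating-wave approximation, a coherent reference field and single-atom counting resolution. The oscillating quantity is the microwave dipole, whereas Ref. [15] observed slow oscillations of the optical transmission. Natural Rydberg decay contributes to $\gamma_0$, so the leakage condition is demanding, and we do not claim that it holds in a vapour cell. Extending the proof to finite-range interactions remains open.

## Methods

### Equations of motion

Let $\mathcal L$ be the Heisenberg generator of Eqs. (1) and (2), and let $\Lambda_t$ be the corresponding evolution of states. Define

$$
W=-\frac12\sum_i\sigma_i^z\tau_i^z,\qquad s=\frac{A+B}{N},\qquad r=\frac{A-B}{N},\qquad w=\frac WN,\qquad z=\frac{S_z}{N}.
$$

We have $[A^\dagger,A]=S_z-W$ and $[B^\dagger,B]=S_z+W$, while $A$ commutes with $B$ and $B^\dagger$. The dissipation damps $A$ and $B$ at the rate $\Gamma$. It damps $N/2-W$, the population of $|{\uparrow}a\rangle$ and $|{\downarrow}b\rangle$, at the rate $\gamma$. This gives the exact equations

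$$
\begin{aligned}
\mathcal Ls&=(Jw-\Gamma)s+Jzr,\\
\mathcal Lr&=-(Jw+\Gamma)r-Jzs,\\
\mathcal Lw&=\gamma\left(\tfrac12-w\right)-J(s^\dagger s-r^\dagger r).
\end{aligned}\tag{9}
$$

The loss–gain gas described above obeys the same equations, with $\mathcal Lz=-\gamma z$ in place of $\mathcal Lz=0$.

The eigenvalues of $\mathbf S^2$ and $S_z$ are $\lambda=j(j+1)$ and $m$. We write $X\simeq Y$ if $X-Y$ has norm $O(1/N)$ on vectors with $|m|\le1$. Operator inequalities below refer to these sectors.

Polynomials in $s,r,w,z$ and their adjoints obey three rules.

- Factors can be reordered up to $O(1/N)$.
- Any term containing $z$ is $\simeq0$.
- $\mathcal L$ obeys the Leibniz rule up to $O(1/N)$.

The last rule follows from $\mathcal L(XY)-(\mathcal LX)Y-X\mathcal LY=\sum_L[L^\dagger,X][Y,L]$, a sum of $3N$ terms of size $O(N^{-2})$.

For $J>2\Gamma$, we measure the distance from the limit cycle by

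$$
x=w-\Gamma/J,\qquad y=\mathbf S^2/N^2-\mu,\qquad Z=x^2+y^2+r^\dagger r .
$$

The operators $x$, $y$, $y+\mu$, $s$ and $r$ have norm at most one. Since $y+\mu=s^\dagger s+z^2-z/N$, Eq. (9) gives

$$
\begin{aligned}
\mathcal Ls&\simeq Jxs, &\qquad \mathcal Lx&\simeq-\gamma x-Jy+Jr^\dagger r,\\
\mathcal Ly&\simeq2Jx(y+\mu), &\qquad \mathcal L(r^\dagger r)&\simeq-2(Jx+2\Gamma)r^\dagger r .
\end{aligned}\tag{10}
$$

### Exact equation for the total spin

At $r=0$, the classical limit of Eq. (10) is a pair of laser rate equations. Their known Lyapunov function contains the logarithm of the intensity [26]. The next lemma supplies a quantum version of this logarithm, which remains valid at small $j$.

Let $\Pi_j$ project onto total spin $j$. Define $h=\sum_jh_j\Pi_j$, where $h_j=\sum_{k=1}^j1/k$ and $h_0=0$.

**Lemma 1.** *Let $J>2\Gamma$. For $m=0$,*

$$
\mathcal Lh=Jx+\tfrac12\Gamma(N+2)\Pi_0 . \tag{11}
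$$

*For $|m|\le1$,*

$$
\mathcal Lh\ge Jx-C/N-CN^{-1/3}y^2 . \tag{12}
$$

*Proof.* We treat the Hamiltonian first. From $[S_-,W]=-(A-B)$ we obtain $H=(iJ/2N)[\mathbf S^2,W]$. Hence

$$
\Pi_{j'}\,i[H,h]\,\Pi_j=\frac{J}{2N}(\lambda_{j'}-\lambda_j)(h_{j'}-h_j)\,\Pi_{j'}W\Pi_j .
$$

The operator $W$ is a component of a vector operator, so it changes $j$ by at most one. For $|j'-j|=1$, the product of the two differences is exactly $2$. Therefore

$$
i[H,h]=\frac JN\,(W-W_d),\qquad W_d=\sum_j\Pi_jW\Pi_j .
$$

For $j\ge1$, the projection theorem gives $\Pi_j\sigma_i^z\Pi_j=m(\boldsymbol\sigma_i\cdot\mathbf S)\Pi_j/\lambda$. The eigenvalues of $\boldsymbol\sigma_i\cdot\mathbf S$ in this block are $j+1$ and $-j$. Thus $W_d$ has norm at most $N|m|/(2j)$ there. It vanishes for $j=0$.

We next treat the dissipation. Let $X$ act only on the $\sigma$ variables. On atom $i$, the first jump operator contributes $(\gamma/4)(\sigma_i^zX\sigma_i^z-X)$ times the projector onto branch $a$. The second contributes the same expression for branch $b$. Including dephasing, the dissipator on $X$ is therefore $(\Gamma/2)\mathcal D$, where

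$$
\mathcal DX=\sum_i(\sigma_i^zX\sigma_i^z-X).
$$

The operator $\sum_i\sigma_i^z\Pi_{j'}\sigma_i^z$ is permutation invariant and commutes with $S_z$. By Schur–Weyl duality it is a function of $j$ and $m$. Denote its values for $j'=j+1,\,j,\,j-1$ by $p_+,p_0,p_-$. All other values vanish. These rates are known [27], but we need only three relations, valid for $j\ge1$:

$$
p_++p_0+p_-=N,\qquad p_0=\frac{(N+2)m^2}{\lambda},\qquad (j+1)p_+-jp_-=N-2\lambda+2m^2 .
$$

The first is completeness. The second follows from the projection theorem, using $(\boldsymbol\sigma_i\cdot\mathbf S)^2=\lambda+\boldsymbol\sigma_i\cdot\mathbf S$ and $\sum_i\boldsymbol\sigma_i\cdot\mathbf S=2\lambda$. The third restates $\mathcal D\mathbf S^2=2N-4(S_x^2+S_y^2)$.

Subtracting $p_++p_-$ from the third relation and dividing by $\lambda$ gives

$$
\mathcal Dh=\frac{p_+}{j+1}-\frac{p_-}{j}=-2+\frac{m^2(N+2+2\lambda)}{\lambda^2}.
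$$

For $j=0$ we have $\mathcal Dh=N$. This proves Eq. (11), and hence Eq. (12) for $m=0$.

For $|m|=1$, the inequality $\lambda^2\le4j^4$ gives

$$
\mathcal Lh\ge Jx-\sum_je_j\Pi_j,\qquad e_j=\frac{J}{2j}-\frac{\Gamma N}{8j^4}.
$$

We have $e_j\le0$ unless $j^3>\Gamma N/(4J)$, so $e_j\le CN^{-1/3}$ for every $j$. If $j\ge\sqrt\mu N/2$, then $e_j\le C/N$. If $j<\sqrt\mu N/2$, then $y^2\ge\mu^2/4$. Equation (12) follows. ∎

### Relaxation into the time crystal

**Lemma 2.** *Let $J>2\Gamma$. Evolve a positive operator of trace at most one, supported in a sector with $|m|\le1$. There is $t_p=O(\ln^2N)$ such that*

$$
\langle Z\rangle_t\le C\,\frac{\ln N}{N}\qquad(t\ge t_p). \tag{13}
$$

*Moreover, for all $t\ge t'\ge0$,*

$$
\int_{t'}^t\langle Z\rangle_u\,du\le C\left[\ln N\,\langle Z\rangle_{t'}+\frac{1+t-t'}{N}\right]. \tag{14}
$$

*Proof.* Let $U=y-2\mu h+\text{const}$, with the constant chosen so that the smallest eigenvalue is zero. With $\xi=\sqrt\mu N$, its eigenvalues satisfy

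$$
U_j-U_{j-1}=\frac{2}{N^2}(j-\xi)\left(1+\frac\xi j\right).
$$

The last factor is at least $1$, and it is at most $3$ for $j\ge\xi/2$. Put $d=|j-\xi|/N$. Summing from the minimum gives $U_j\ge d^2-C/N$ for all $j$, and $U_j\le3d^2+C/N$ for $j\ge\xi/2$. For $j<\xi/2$ we have $U_j\le C\ln N$ and $d\ge c$. Since $cd-C/N\le|y|\le Cd+C/N$, it follows that

$$
cy^2-C/N\le U\le C(\ln N)\,y^2+C/N .
$$

Define $K=x^2+r^\dagger r+U+\eta\,(xy+yx)/2$. For a sufficiently small fixed $\eta>0$,

$$
cZ-C/N\le K\le C(\ln N)Z+C/N . \tag{15}
$$

Equation (10) gives

$$
\mathcal L(x^2+r^\dagger r+y)\simeq-2\gamma x^2-4\Gamma r^\dagger r+2J\mu x .
$$

By Eq. (12), the term $-2\mu h$ in $U$ cancels the term linear in $x$:

$$
\mathcal L(x^2+r^\dagger r+U)\le-2\gamma x^2-4\Gamma r^\dagger r+CN^{-1/3}y^2+C/N .
$$

For the cross term, Eq. (10) gives

$$
\mathcal L(xy)\simeq-Jy^2-\gamma xy+J\,r^\dagger y\,r+2J\,x(y+\mu)x .
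$$

Taking the Hermitian part and completing a square,

$$
\tfrac12\mathcal L(xy+yx)\le-\tfrac J2y^2+\left(\frac{\gamma^2}{2J}+2J\right)x^2+Jr^\dagger r+C/N .
$$

Decrease $\eta$ until $\eta(\gamma^2/2J+2J)\le\gamma$ and $\eta J\le2\Gamma$. For large $N$ we then have

$$
\mathcal LK\le-cZ+C/N . \tag{16}
$$

Integrating Eq. (16) and using Eq. (15) proves Eq. (14). The same two equations give $d\langle K\rangle/dt\le-c\langle K\rangle/\ln N+C/N$, with $\langle K\rangle_0\le C\ln N$. Thus $\langle K\rangle_t\le C\ln N/N$ for $t\ge t_p=O(\ln^2N)$, which proves Eq. (13). ∎

### Proof of Theorem 1

*(i)* In a stationary state, Eq. (11) gives $\langle x\rangle\le0$. For $m=0$, the last line of Eq. (9) is exactly $\mathcal Lx=-\gamma x-Jy+Jr^\dagger r$. Hence $J\langle y\rangle=-\gamma\langle x\rangle+J\langle r^\dagger r\rangle\ge0$.

*(ii)* Let $\rho(t)$ be the state, and define

$$
X(t)=\Lambda_{t-t'}\big(s^\dagger\rho(t')\big),\qquad \rho_1(t)=\Lambda_{t-t'}\big(s^\dagger\rho(t')s\big).
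$$

By quantum regression, $\langle S_-(t)S_+(t')\rangle/N^2=\mathrm{Tr}[sX(t)]$. The strong symmetry keeps $\rho_1$ and the range of $X$ in the sector $m=1$. The Cauchy–Schwarz inequality, applied to a Kraus representation of $\Lambda_{t-t'}$, gives

$$
\big|\mathrm{Tr}[P^\dagger QX(t)]\big|^2\le\mathrm{Tr}[P^\dagger P\rho(t)]\;\mathrm{Tr}[Q^\dagger Q\rho_1(t)] \tag{17}
$$

for any operators $P$ and $Q$.

We now correct the dipole so that its drift is quadratic in the distance from the cycle. Put $G=s\,(1-y/2\mu)$, and note that $s$ commutes with $y$. Equation (10) gives

$$
\mathcal LG\simeq-\frac{3J}{2\mu}\,x\,s\,y .
$$

Using Eq. (17) with $P=x$ and $Q=sy$,

$$
\left|\frac{d}{dt}\mathrm{Tr}[GX]\right|\le C\,\mathrm{Tr}[Z\rho]+C\,\mathrm{Tr}[Z\rho_1]+\frac CN . \tag{18}
$$

Reordering factors gives $sZs^\dagger\le Z+C/N$. By Eq. (13), both $\rho(t')$ and $\rho_1(t')$ therefore have $\langle Z\rangle\le C\ln N/N$. Equation (14) then bounds the integral of the right side of Eq. (18) by $C(\ln^2N+t-t')/N$.

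It remains to replace $G$ by $s$ at the two endpoints. Equation (17), with $P=y$ and $Q=s$, bounds each error by $C\sqrt{\ln N/N}$. Finally, $\mathrm{Tr}[sX(t')]=\mu+\langle y\rangle=\mu+O(\sqrt{\ln N/N})$.

This proves Eq. (5) for the upper signs. The lower signs follow by exchanging $s$ and $s^\dagger$ and using the sector $m=-1$.

*(iii)* Since $w\le1/2$, Eq. (9) gives

$$
\mathcal L(s^\dagger s)\simeq2s^\dagger(Jw-\Gamma)s\le-(2\Gamma-J)s^\dagger s .
$$

Integration gives $\langle s^\dagger s\rangle=O(1/N)$ after a time $O(\ln N)$. ∎

### Microwave response and proof of Theorem 2

First set $\gamma_0=0$. Let $P[f]$ be the probability of finding $S_z\ne0$, and define

$$
\alpha=N\!\int\! f\,dt,\qquad\bar\alpha=N\!\int\!|f|\,dt,\qquad\epsilon_0=\frac{\ln N}{\sqrt N}+\frac TN .
$$

Expand the evolution in a Dyson series in $V$. Channels contract the trace norm and $2\|V\|=N|f|$, so the term of order $n$ is at most $\bar\alpha^n/n!$.

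Each factor $V$ changes by one the charge on one side of the density matrix. A contribution to $P$ needs equal, nonzero charges on both sides. The zeroth order and all odd orders therefore vanish. At second order, only terms with one factor on each side remain. They sum to

$$
P^{(2)}=2\,\mathrm{Re}\iint_{t>t'}\langle V(t)V(t')\rangle\,dt\,dt' .
$$

By Eq. (5), the integrand is $\tfrac12\mu N^2\,\mathrm{Re}[f^*(t)f(t')]$, up to a bilinear term whose kernel is $O(N^2\epsilon_0)$. For $\bar\alpha\le1$ we obtain

$$
P=\tfrac12\mu|\alpha|^2+O(\epsilon_0\bar\alpha^2+\bar\alpha^4). \tag{19}
$$

If $N\int|\partial_\theta f|\,dt=1$, termwise differentiation gives

$$
\partial_\theta P=\mu\,\mathrm{Re}(\alpha^*\partial_\theta\alpha)+O(\epsilon_0\bar\alpha+\bar\alpha^3). \tag{20}
$$

In setting $k$, the total field is, to first order in $\boldsymbol\theta$,

$$
f(t)=f_k(t)+\frac{\theta_1-i\theta_2-4i\theta_3t/T}{NT}.
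$$

All three derivatives have the normalization required in Eq. (20). The phase pulse commutes with the undriven dynamics and with the measurement, and it reverses $V$. Its effect is therefore to replace $f$ by $f\,\mathrm{sgn}\,t$. To first order, the three areas are

$$
\alpha_1=\beta+\theta_1-i\theta_2,\qquad \alpha_2=\theta_1-i(\beta+\theta_2),\qquad \alpha_3=-i(\beta+\theta_3). \tag{21}
$$

Leakage changes the generator by at most $2N\gamma_0$ in the induced trace norm. By Duhamel's formula, it changes $P$ by at most $2N\gamma_0(t_p+T)$. The same bound holds for $\partial_\theta P$, which is an integral over a single insertion of $-i[\partial_\theta V,\cdot\,]$ between two channels.

At $\boldsymbol\theta=0$ we have $\bar\alpha=\beta$, and therefore

$$
P_k=\tfrac12\mu\beta^2\,[1+O(\epsilon)],\qquad\partial_lP_k=\mu\beta\,[\delta_{kl}+O(\epsilon)].
$$

Substitution into $F_{ll'}=\sum_k\partial_lP_k\,\partial_{l'}P_k/[P_k(1-P_k)]$ proves Eq. (7).

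The Jacobian $\partial_lP_k$ is invertible. The inverse function theorem and the central limit theorem for the three binomial frequencies then give the covariance $F^{-1}/M$. ∎

### Adaptive estimation

To prove the corollary, we use a doubling schedule as in robust phase estimation [28]. Stage $n=0,\dots,n_*$ has exposure $T_n=2^n/(N\Omega_0)$, where $n_*$ is the largest integer with $T_{n_*}\le T$. Its parameters $\boldsymbol\theta$ are defined by Eq. (6) at the current working point, whose amplitude we call $\Omega_n$.

Put $\vartheta=\kappa\beta$, with $\kappa$ a small constant. We show inductively that $|\theta_l|\le\vartheta$ at every stage. This holds at $n=0$ by assumption.

If it holds at stage $n$, then $|\Omega_n/\Omega_0-1|\le2\vartheta$ and $NT_n\Omega_n\ge1/2$. The nonlinear corrections to Eq. (21) are then $O(\vartheta^2)$, and $\bar\alpha\le2\beta$. Equation (19) gives

$$
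P_l=\tfrac12\mu\beta^2+\mu\beta\theta_l+O\big(\beta^2(\kappa^2+\beta^2+\epsilon_0)\big).
$$

From the observed frequency $\hat P_l$ in $M_n$ runs, form $\hat\theta_l=(\hat P_l-\mu\beta^2/2)/(\mu\beta)$. Choose $\kappa$ small, then $\beta^2$ and $\epsilon_0$ small compared with $\kappa$. The condition on $\epsilon_0$ holds for large $N$ and $T\le cN$. The bias of $\hat\theta_l$ is then at most $\vartheta/20$. By Hoeffding's inequality, all three statistical errors are at most $\vartheta/20$, except with probability $6e^{-cM_n}$.

Move the working point to the new estimate. Doubling the exposure multiplies the remaining dimensionless errors by at most $4\Omega_{n+1}/\Omega_n<10$. This closes the induction.

Take $M_n=\lceil C[\ln(1/p)+n_*-n]\rceil$. The failure probabilities sum to at most $p$, and the total exposure is $3\sum_nM_nT_n=O(T\ln(1/p))$. Since $T_{n_*}>T/2$, the last stage gives the stated errors. ∎

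### Upper bounds on the Fisher information

We use two published bounds. Both allow any parameter-independent initial state, controls, ancillas and final measurement.

The first states that $F\le[\int\Delta(t)\,dt]^2$, where $\Delta(t)$ is the difference between the extreme eigenvalues of $\partial_\theta H(t)$ [29]. For the coupling (3), $\Delta=N$ for the amplitude and $\Delta=N\Omega|t|$ for the frequency. This gives the last row of the table. Applying the bound to one atom and adding over atoms gives the second row.

For the second bound, let $\mathbf L$ be the column of jump operators. Suppose that

$$
\partial_\theta H(t)=\mathbf L^\dagger\mathbf v+\mathbf v^\dagger\mathbf L+\mathbf L^\dagger Y\mathbf L
$$

for a numerical vector $\mathbf v(t)$ and a Hermitian matrix $Y(t)$. Then [2,3,5]

$$
F\le4\int\big\|(\mathbf v+Y\mathbf L)^\dagger(\mathbf v+Y\mathbf L)\big\|\,dt . \tag{22}
$$

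In the model of Ref. [15], three Rydberg levels decay to a common ground state, with jump operators $\sqrt\gamma|g\rangle\langle R_n|$. On each atom, the amplitude derivative is a matrix $D$ on the Rydberg levels with $\|D\|=1/\sqrt2$. Take $\mathbf v=0$ and $Y=D/\gamma$ on each atom. The norm in Eq. (22) is then at most $N/(2\gamma)$.

In the loss–gain gas, the amplitude derivative is linear in $2N$ jump operators and their adjoints. Take $Y=0$ and $|v_k|=1/(2\sqrt\gamma)$ for these operators. The norm is again $N/(2\gamma)$. The same choice applies to direct $\uparrow\to\downarrow$ leakage, with $\gamma_0$ in place of $\gamma$.

For the frequency, the norm acquires the factor $\Omega^2t^2$. Integrating over $[-T/2,T/2]$ gives the first row of the table.
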